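\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\cB{\mathcal{B}}
\def\bS{\mathbf{S}}
\def\bX{\mathbf{X}}
\def\bt{\mathbf{t}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Belief Propagation formula]{A short proof of the Belief Propagation formula for lower tails in the critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen, Perkins, Potukuchi and Simkin found the logarithmic asymptotics of the probability that a random vertex subset of a locally sparse uniform hypergraph spans few edges, for critical densities up to a tree uniqueness threshold. We give a short, elementary proof under the same hypotheses. It covers regular and non-regular hypergraphs, as well as their result for random sets of fixed size.

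The main step is a differential equation for the joint generating function of the numbers of edges that a few given vertices would complete. Integrating it applies the Belief Propagation operator to a pair of bounds on the marginals. No computational tree, entropy argument or random greedy process is needed.
\end{abstract}

\maketitle

\section{Introduction}

How likely is a $p$-random set of vertices in a $k$-uniform hypergraph to span no edge, or far fewer edges than expected? For a locally sparse hypergraph with degrees of order $\Delta$, the answer changes when $p$ has order $\Delta^{-1/(k-1)}$. Well below this density the lower tail is of Poisson type~\cite{Janson,JW}. Well above it, the problem is governed by containers~\cite{BMS,ST} and the mean-field approximation~\cite{KS}. The densities in between form the \emph{critical regime}.

After treating triangles in~\cite{JPPS0}, Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} determined the rate function for a general class of hypergraphs in an explicit part of this regime. For example, their main theorem shows that if $p\sim c/\sqrt n$ with $0<c<\sqrt{\ee/2}$, and $x$ solves $x=c\,\ee^{-x^2}$, then
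\[
n^{-3/2}\log \P\big(G(n,p)\text{ is triangle-free}\big)\longrightarrow \tfrac12\big(x+\tfrac23x^3-c\big).
\]
The purpose of this paper is to prove that theorem by a short, self-contained argument. We first state the results. Section~\ref{secMethods} compares the proof with the original one and with the later work~\cite{JPPS2,KP}.

\subsection{Sparse sets in nearly regular hypergraphs}

Let $G=(V,E)$ be a $k$-uniform hypergraph with $N$ vertices and maximum degree $\Delta$. The \emph{link} of a vertex $v$ is $L_v=\{e\setminus\{v\}: v\in e\in E\}$. Let $\Delta_\ell$ be the largest number of edges containing a common set of $\ell$ vertices, and let $\Gamma=\max_{u\ne v}|L_u\cap L_v|$.

\begin{definition}[\cite{JPPS}]\label{defTree}
A sequence $G=G_n$ of $k$-uniform hypergraphs is \emph{asymptotically tree-like} if
\[
\Delta\to\infty,\qquad \Delta_\ell=o\big(\Delta^{\frac{k-\ell}{k-1}}\big)\ \ (2\le \ell\le k-1),\qquad \Gamma=o(\Delta),\qquad |E|=\Omega(N\Delta).
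\]
It is \emph{approximately regular} if its minimum degree is $(1-o(1))\Delta$.
\end{definition}

Write $X(S)$ for the number of edges contained in $S\subseteq V$. Under $\P_p$ the random set $\bS$ contains each vertex independently with probability $p$. Under $\P_m$ it is a uniformly random set of $m$ vertices. We put $\bX=X(\bS)$. The critical density and the scale of the logarithmic probabilities are
\[
q=\Delta^{-\frac1{k-1}}\qquad\text{and}\qquad M=qN .
\]
We use the conventions $0^0=1$ and $0\log 0=0$.

For $c>0$ and $\zeta\in[0,1]$, let $x^*(c,\zeta)$ be the positive solution of
\begin{equation}\label{eqScalar}
x=c\exp(-\zeta x^{k-1}).
\end{equation}
For $\zeta>0$ it equals $\big(W((k-1)\zeta c^{k-1})/((k-1)\zeta)\big)^{1/(k-1)}$, where $W$ is the Lambert function. Set $\eta_k^*=\ee^{-k/(k-1)}$ and
\[
\overline c_k(\eta)=\left(\frac{\ee}{(k-1)(1-\eta/\eta_k^*)}\right)^{\frac1{k-1}}\ \text{ if }\eta<\eta_k^*,\qquad \overline c_k(\eta)=\infty\ \text{ otherwise}.
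\]

\begin{theorem}[{\cite[Theorem 1.7]{JPPS}}]\label{thmMain}
Fix $k\ge2$, $\eta\in[0,1)$ and $0<c<\overline c_k(\eta)$. Exactly one $\zeta\in[0,1]$ satisfies
\begin{equation}\label{eqZetaReg}
(1-\zeta)\,x^*(c,\zeta)^k=\eta c^k .
\end{equation}
Put $x=x^*(c,\zeta)$. If $G$ is asymptotically tree-like and approximately regular, and $p\sim cq$, then
\[
\lim_{n\to\infty}\frac1M\log\P_p(\bX\le\eta\,\E_p\bX)= x+\Big(1-\frac1k\Big)\zeta x^k-\frac{\eta c^k}{k}\log(1-\zeta)-c .
\]
\end{theorem}

The non-existence probability is the case $\eta=0$, $\zeta=1$. For sets of fixed size the rate is that of a Poisson variable.

\begin{theorem}[{\cite[Theorem 1.8]{JPPS}}]\label{thmFixed}
Fix $k\ge2$, $\eta\in[0,1)$ and $b>0$ with $(k-1)(1-\eta)b^{k-1}<1$. If $G$ is asymptotically tree-like and approximately regular, and $m\sim bM$, then
\[
\lim_{n\to\infty}\frac1M\log\P_m(\bX\le\eta\,\E_m\bX)=-\frac{b^k}{k}(1-\eta+\eta\log\eta).
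\]
\end{theorem}

\subsection{General degree sequences}

Without regularity, \eqref{eqScalar} is replaced by one equation for each vertex. For $\bx\in[0,\infty)^V$ and $A\subseteq V$, write $x_A=\prod_{u\in A}x_u$. The \emph{Belief Propagation operator} and the \emph{Bethe free energy} are
\[
F_\zeta(\bx)_v=c\exp\Big(-\frac\zeta\Delta\sum_{f\in L_v}x_f\Big),\qquad
\cB_\zeta(\bx)=-\frac\zeta\Delta\sum_{e\in E}x_e+\sum_{v\in V}x_v\Big(1-\log\frac{x_v}c\Big).
\]

\begin{theorem}[{\cite[Lemmas 1.9, 1.10 and Theorem 1.11]{JPPS}}]\label{thmGeneral}
Fix $k\ge2$, $c>0$, $\eta\in[0,1)$ and $\zeta_0\in(0,1]$ with
\begin{equation}\label{eqKappa}
\kappa:=(k-1)\zeta_0c^{k-1}/\ee<1 .
\end{equation}
Let $G$ be asymptotically tree-like and let $p\sim cq$.
\begin{enumerate}
\item[(i)] For every $\zeta\in[0,\zeta_0]$, the map $F_\zeta$ has exactly one fixed point $\bx^*=\bx^*(\zeta)$ in $[0,c]^V$.
\item[(ii)] If $\zeta=\zeta_n\in[0,\zeta_0]$ satisfies
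\begin{equation}\label{eqZeta}
(1-\zeta)\sum_{e\in E}x^*_e=(1+o(1))\,\eta c^k|E|,
\end{equation}
then
\begin{equation}\label{eqRate}
\log\P_p(\bX\le\eta\,\E_p\bX)\sim q\,\cB_\zeta(\bx^*)-pN-\eta\log(1-\zeta)\,\E_p\bX ,
\end{equation}
and both sides are $-\Theta(M)$.
\item[(iii)] If $\zeta_0=1-\eta$, then some sequence $\zeta_n\in(0,\zeta_0]$ satisfies~\eqref{eqZeta}.
\end{enumerate}
\end{theorem}

Part (iii) applies exactly when $c^{k-1}<\ee/((k-1)(1-\eta))$, which is the range in~\cite[Theorem 1.11]{JPPS}. The condition $\limsup_n (k-1)\zeta_nc^{k-1}<\ee$ used there says that eventually $\zeta_n\le\zeta_0$ for some $\zeta_0$ satisfying~\eqref{eqKappa}.

\subsection{Methods and earlier work}\label{secMethods}

As in~\cite{JPPS}, we tilt $\P_p$ by the factor $(1-\zeta)^{\bX}$ and compute the marginals of the resulting Gibbs measure $\mu$. The original proof does this on a hypergraph version of Weitz's self-avoiding walk tree~\cite{Weitz}. It constructs the tree, proves that the root has the correct marginal, and bounds the effect of pruning on its degrees and edge sizes. A further sequence of switching arguments then yields the point probability estimates needed for the lower tail.

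Two later papers obtain variational formulas in the whole critical regime. Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS2} treat $\eta=0$. Their upper bound exposes part of a random independent set and estimates the remaining entropy, and their lower bound analyzes a guided random greedy process. Kwan and Pham~\cite{KP} also treat general lower tails and sets of fixed size. Their lower bound goes through counting independent sets of a given size, and (as noted in~\cite{JPPS2}) it needs a mild quantitative form of the sparsity assumptions. Both papers reach values of $c$ beyond those in~\cite{JPPS}, and we do not reprove those extensions.

Our proof works directly with $\mu$ and never modifies the hypergraph. Let $D_u$ count the members of $L_u$ contained in $\bS$, and consider the generating function
\[
R(\bt)=\E_\mu\prod_{u}(1-t_u)^{D_u},
\]
where only boundedly many $t_u$ are non-zero. The marginal of $v$ is approximately $pR(\zeta\1_v)$. Differentiating in $t_v$ selects a set $f\in L_v$ contained in $\bS$, and inserting $f$ into $\bS$ typically costs a factor $\prod_{u\in f}(1-\zeta)^{D_u}$. Hence
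\begin{equation}\label{eqIdea}
-\frac{\partial R}{\partial t_v}(\bt)\approx\frac{c^{k-1}}\Delta\sum_{f\in L_v}R(\bt+\zeta\1_f).
\end{equation}
Suppose that the ratios $cR(\bt+\zeta\1_u)/R(\bt)$ always lie between $y_u$ and $z_u$. Integrating~\eqref{eqIdea} shows that they lie between $F_\zeta(\bz)_u$ and $F_\zeta(\by)_u$. We start from the trivial bounds $0$ and $c$ and iterate. This gives upper and lower bounds together, and its only combinatorial input is two union bounds. The switching arguments are replaced by random thinning for $\P_p$ and by monotonicity for $\P_m$. Beyond calculus, we use only Banach's fixed point theorem, Stirling's formula, and the inequalities of Markov and Chebyshev.

The idea behind~\eqref{eqIdea} comes from the theory of fluids. Expressing a density through the cost of inserting a particle is due to Widom~\cite{Widom}, and turning on the interaction of that particle gradually is Kirkwood's coupling parameter method~\cite{Kirkwood}. Meeron~\cite{Meeron} used an interpolation in the interaction strength to prove uniqueness for repulsive gases. Closest to our argument are the recursions for densities of Michelen and Perkins~\cite{MP} and, for multi-body potentials, of Helmuth, Pappik and Perkins~\cite{HPP}. Trapping marginals between iterates of a decreasing map is a standard device for the hard-core model on trees; see~\cite{Kelly}.

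From~\cite{JPPS} we keep the tilted measure, the contraction of $F_\zeta^2$ in logarithmic coordinates, the use of second moments, and the choices of $\zeta$ and $c$ in the final deductions. Everything we need is proved below.

\subsection{Outline}

Section~\ref{secPrelim} introduces the Gibbs measure and describes the effect of inserting a few vertices. Section~\ref{secFixed} treats the fixed point. Section~\ref{secMarginals} proves~\eqref{eqIdea} and uses it to find the marginals and the partition function. Section~\ref{secTails} deduces the three theorems.

\section{Preliminaries: the Gibbs measure and vertex insertion}\label{secPrelim}

In Sections~\ref{secPrelim}--\ref{secMarginals} we assume the hypotheses of Theorem~\ref{thmGeneral} and let $\zeta\in[0,\zeta_0]$. Error terms are uniform in $\zeta$ and in the choice of vertices, sets and vectors. They may depend on any parameter that is declared fixed.

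\subsection{Consequences of the degree conditions}

Definition~\ref{defTree} gives $q^k|E|=\Theta(M)$ and
\begin{equation}\label{eqDegrees}
\Delta_\ell\, q^{k-\ell}=o(1)\ \text{ for }2\le\ell\le k-1,\qquad \Delta_\ell\, q^{k-\ell}=1\ \text{ for }\ell\in\{1,k\}.
\end{equation}
In particular $\Delta_2=o(\Delta)$ for every $k\ge2$. We also have $M\to\infty$. For $k\ge3$ this follows from $\Delta\le N\Delta_2=o(M\Delta)$. For $k=2$, convexity gives
\[
\Omega(N\Delta^2)=\sum_v|L_v|(|L_v|-1)\le N^2\Gamma=o(N^2\Delta),
\]
so again $M=N/\Delta\to\infty$.

\subsection{Inserting vertices}

Define the partition function and the Gibbs measure $\mu=\mu_\zeta$ by
\begin{equation}\label{eqGibbs}
Z(\zeta)=\E_p(1-\zeta)^{\bX},\qquad \mu(S)=\frac{(1-\zeta)^{X(S)}\,\P_p(\bS=S)}{Z(\zeta)}.
\end{equation}
Thus $\mu(S)$ is proportional to $\lam^{|S|}(1-\zeta)^{X(S)}$, where $\lam=p/(1-p)\sim cq$. Each superset of $A\subseteq V$ is uniquely of the form $S\cup A$ with $S\cap A=\emptyset$. So for any function $g$ on the supersets of $A$,
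\begin{equation}\label{eqInsert}
\E_\mu\big[\1_{\{A\subseteq\bS\}}\,g(\bS)\big]=\lam^{|A|}\,\E_\mu\big[\1_{\{A\cap\bS=\emptyset\}}\,(1-\zeta)^{X(\bS\cup A)-X(\bS)}\,g(\bS\cup A)\big].
\end{equation}
Taking $g=1$ gives
\begin{equation}\label{eqCrude}
\mu(A\subseteq\bS)\le\lam^{|A|}.
\end{equation}

Let $D_u(S)=|\{f\in L_u:f\subseteq S\}|$, so that $D_u(S)=X(S\cup\{u\})-X(S)$ when $u\notin S$. When a few vertices are inserted into a typical sample, their effects add up.

\begin{lemma}\label{lemAdd}
Fix $r$ and let $U\subseteq V$ have at most $r$ vertices. With $\mu$-probability $1-o(1)$, the set $\bS$ is disjoint from $U$, and for all $A\subseteq U$ and $w\in U\setminus A$,
\begin{align}
X(\bS\cup A)&=X(\bS)+X(A)+\sum_{u\in A}D_u(\bS),\label{eqAddX}\\
D_w(\bS\cup A)&=D_w(\bS)+D_w(A).\label{eqAddD}
\end{align}
\end{lemma}

\begin{proof}
Consider the event that $\bS$ meets $U$, or contains $e\setminus U$ for an edge $e$ with $2\le|e\cap U|\le k-1$. By~\eqref{eqCrude} and~\eqref{eqDegrees} its probability is at most
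\[
r\lam+\sum_{\ell=2}^{k-1}\binom r\ell\Delta_\ell\lam^{k-\ell}=o(1).
\]
Outside this event, every edge in $\bS\cup A$ has $0$, $k$ or $1$ vertices in $A$. These cases give the three terms in~\eqref{eqAddX}. Subtracting~\eqref{eqAddX} for $A$ from~\eqref{eqAddX} for $A\cup\{w\}$ gives~\eqref{eqAddD}.
\end{proof}

\section{Contraction and the Bethe free energy}\label{secFixed}

This section contains the two deterministic facts that we need. The first includes Theorem~\ref{thmGeneral}(i). Its proof is the contraction argument of~\cite[Lemma 4.2]{JPPS}, reduced to one variable by monotonicity.

\begin{lemma}\label{lemFixed}
The map $F=F_\zeta$ has a unique fixed point $\bx^*$ in $[0,c]^V$, and
\begin{equation}\label{eqConverge}
\|F^j(\bx)-\bx^*\|_\infty\le c^k\kappa^{\lfloor (j-1)/2\rfloor}\qquad\text{for all }\bx\in[0,c]^V,\ j\ge1 .
\end{equation}
The fixed point is continuous in $\zeta$. If $G$ is approximately regular, then $x^*_v=x^*(c,\zeta)+o(1)$ for every $v$.
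\end{lemma}

\begin{proof}
Let $\bx$ have positive coordinates. For a set $f$ of $k-1$ vertices we can write $\prod_{u\in f}F(\ee^s\bx)_u=c^{k-1}\ee^{-a_f(s)}$, where $a_f(s)=\ee^{(k-1)s}a_f(0)\ge0$. Since $a\ee^{-a}\le1/\ee$,
\[
\frac{d}{ds}\log F^2(\ee^s\bx)_v=\frac{\zeta c^{k-1}}\Delta\sum_{f\in L_v}(k-1)a_f(s)\ee^{-a_f(s)}\le\kappa .
\]
The map $F$ reverses the coordinatewise order, so $F^2$ preserves it. Hence for $s\ge0$, the inequality $\by\le\ee^s\bx$ implies $F^2(\by)\le\ee^{\kappa s}F^2(\bx)$. That is, $F^2$ contracts the metric $\|\log\bx-\log\by\|_\infty$ by a factor $\kappa$.

Now $F$ maps $[0,c]^V$ into $K=[c\exp(-c^{k-1}),c]^V$, which is complete and has diameter $c^{k-1}$ in this metric. By Banach's theorem $F^2$ has a unique fixed point $\bx^*\in K$. As $F^2$ also fixes $F(\bx^*)$, we have $F(\bx^*)=\bx^*$. The bound $|x-y|\le c\,|\log x-\log y|$ on $(0,c]$ now gives~\eqref{eqConverge}, and with it uniqueness.

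By~\eqref{eqConverge}, $\bx^*(\zeta)$ is a uniform limit of the continuous functions $\zeta\mapsto F_\zeta^j(\mathbf 0)$, so it is continuous. Finally, suppose that $G$ is approximately regular, and let $\bx$ be the constant vector with value $x^*(c,\zeta)$. By~\eqref{eqScalar} and induction, $\|F^j(\bx)-\bx\|_\infty=o(1)$ for each fixed $j$. Taking $j$ large in~\eqref{eqConverge} shows that $\|\bx-\bx^*\|_\infty=o(1)$.
\end{proof}

\begin{lemma}\label{lemBethe}
Let $P(\zeta)=\Delta^{-1}\sum_{e\in E}x^*_e(\zeta)$. Then $\cB_\zeta(\bx^*(\zeta))=cN-\int_0^\zeta P(s)\,ds$.
\end{lemma}

\begin{proof}
We have $\partial\cB_\zeta/\partial x_v=\log(F_\zeta(\bx)_v/x_v)$, and $F_\zeta(\bx)_v\in(0,c]$ does not depend on $x_v$. So a maximizer of $\cB_\zeta$ on $[0,c]^V$ must be a fixed point of $F_\zeta$, as is also observed in~\cite{JPPS2}. The maximum is therefore $B(\zeta):=\cB_\zeta(\bx^*(\zeta))$. It follows that for all $s,s'\in[0,\zeta_0]$,
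\[
B(s')\ge\cB_{s'}(\bx^*(s))=B(s)-(s'-s)P(s).
\]
Exchanging $s$ and $s'$ shows that $(B(s')-B(s))/(s'-s)$ lies between $-P(s)$ and $-P(s')$. Since $P$ is continuous, $B'=-P$. Finally $\bx^*(0)\equiv c$, so $B(0)=cN$.
\end{proof}

\section{Marginals, concentration, and the partition function}\label{secMarginals}

Our aim in this section is the following description of the Gibbs measure.

\begin{theorem}\label{thmGibbs}
Let $\mu=\mu_\zeta$ and $\bx^*=\bx^*(\zeta)$.
\begin{enumerate}
\item[(i)] For fixed $r$ and every $A\subseteq V$ with $|A|\le r$,
\[
\mu(A\subseteq\bS)=q^{|A|}(1-\zeta)^{X(A)}\big(x^*_A+o(1)\big).
\]
\item[(ii)] With $\mu$-probability $1-o(1)$,
\[
|\bS|=q\sum_{v\in V}x^*_v+o(M)\qquad\text{and}\qquad \bX=(1-\zeta)\,qP(\zeta)+o(M).
\]
\item[(iii)] $\log Z(\zeta)=q\,\cB_\zeta(\bx^*)-pN+o(M)$.
\end{enumerate}
\end{theorem}

For $\bt\in[0,1]^V$ put
\[
R(\bt)=\E_\mu\prod_{u\in V}(1-t_u)^{D_u(\bS)} .
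\]
This polynomial takes values in $[0,1]$, is non-increasing in each coordinate, and satisfies $R(\mathbf 0)=1$. We write $\1_A$ for the indicator vector of $A$, and $\1_v$ for $\1_{\{v\}}$. The first lemma is the precise form of~\eqref{eqIdea}.

\begin{lemma}\label{lemODE}
Fix $r$, and let $\bt\in[0,1]^V$ have at most $r$ non-zero coordinates. For every vertex $v$ there is a family $L'\subseteq L_v$ with $|L_v\setminus L'|=o(\Delta)$ such that $\bt$ vanishes on each $f\in L'$ and
\[
-\frac{\partial R}{\partial t_v}(\bt)=\frac{c^{k-1}}\Delta\sum_{f\in L'}R(\bt+\zeta\1_f)+o(1).
\]
\end{lemma}

\begin{proof}
Let $U=\{u\ne v:t_u\ne0\}$. Obtain $L'$ from $L_v$ by discarding each $f$ that meets $U$ or belongs to $L_u$ for some $u\in U$. At most $r(\Delta_2+\Gamma)=o(\Delta)$ sets are discarded. Differentiation gives
\[
-\frac{\partial R}{\partial t_v}(\bt)=\sum_{f\in L_v}\E_\mu\big[\1_{\{f\subseteq\bS\}}\,g(\bS)\big],\qquad
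g(S)=(1-t_v)^{D_v(S)-1}\prod_{u\in U}(1-t_u)^{D_u(S)}.
\]
Here $g$ is evaluated only when $D_v(S)\ge1$, so $0\le g\le1$. By~\eqref{eqCrude} each summand is at most $\lam^{k-1}\sim c^{k-1}/\Delta$, and the discarded sets contribute $o(1)$.

For $f\in L'$ we have $X(f)=0$, $D_v(f)=1$, and $D_u(f)=0$ for all $u\in U$. Lemma~\ref{lemAdd}, applied to $U\cup\{v\}\cup f$ with $A=f$, shows that with probability $1-o(1)$,
\[
\1_{\{f\cap\bS=\emptyset\}}(1-\zeta)^{X(\bS\cup f)-X(\bS)}g(\bS\cup f)=\prod_{u\in f}(1-\zeta)^{D_u(\bS)}\prod_{u\in U\cup\{v\}}(1-t_u)^{D_u(\bS)}.
\]
Both sides always lie in $[0,1]$, and the right side has mean $R(\bt+\zeta\1_f)$. By~\eqref{eqInsert}, the summand for $f$ equals $\lam^{k-1}(R(\bt+\zeta\1_f)+o(1))$. Summing over the at most $\Delta$ sets in $L'$ completes the proof.
\end{proof}

We now integrate this equation. Define vectors in $[0,c]^V$ by
\[
\by^0\equiv0,\qquad \bz^0\equiv c,\qquad \by^{j+1}=F_\zeta(\bz^j),\qquad \bz^{j+1}=F_\zeta(\by^j).
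\]

\begin{lemma}\label{lemSandwich}
Fix $j,r\ge0$. If $\bt\in[0,1]^V$ has at most $r$ non-zero coordinates and $t_v=0$, then
\[
y^j_v\,R(\bt)-o(1)\ \le\ c\,R(\bt+\zeta\1_v)\ \le\ z^j_v\,R(\bt)+o(1).
\]
\end{lemma}

\begin{proof}
We use induction on $j$, for all $r$ at once. The case $j=0$ holds because $R$ is non-negative and non-increasing.

Assume the statement for $j$, and put $h(s)=R(\bt+s\1_v)$ for $s\in[0,\zeta]$. Let $L'$ be the family given by Lemma~\ref{lemODE} for $\bt+s\1_v$ and $v$. For $f\in L'$, add the $k-1$ vertices of $f$ one at a time, using the induction hypothesis with $r+k$ in place of $r$. This gives
\[
y^j_f\,h(s)-o(1)\le c^{k-1}R(\bt+s\1_v+\zeta\1_f)\le z^j_f\,h(s)+o(1).
\]
Sum over $f\in L'$ and divide by $\Delta$. By Lemma~\ref{lemODE}, uniformly in $s$,
\[
\alpha h(s)-o(1)\le-h'(s)\le\beta h(s)+o(1),\qquad\text{where }\ \alpha=\frac1\Delta\sum_{f\in L_v}y^j_f,\quad \beta=\frac1\Delta\sum_{f\in L_v}z^j_f .
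\]
Since $\alpha,\beta\in[0,c^{k-1}]$, we obtain $(\ee^{\alpha s}h(s))'\le o(1)$ and $(\ee^{\beta s}h(s))'\ge-o(1)$. Integrating over $[0,\zeta]$ yields
\[
\ee^{-\zeta\beta}h(0)-o(1)\le h(\zeta)\le\ee^{-\zeta\alpha}h(0)+o(1).
\]
As $c\,\ee^{-\zeta\beta}=y^{j+1}_v$ and $c\,\ee^{-\zeta\alpha}=z^{j+1}_v$, this is the statement for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGibbs}]
(i) By~\eqref{eqConverge}, both $\by^j$ and $\bz^j$ tend to $\bx^*$ as $j\to\infty$, uniformly in $n$ and $\zeta$. Letting first $n$ and then $j$ tend to infinity in Lemma~\ref{lemSandwich} therefore gives
\[
c\,R(\bt+\zeta\1_v)=x^*_v\,R(\bt)+o(1)
\]
for $\bt$ and $v$ as in that lemma. Starting from $R(\mathbf 0)=1$ and adding the vertices of $A$ in turn, we find $c^{|A|}R(\zeta\1_A)=x^*_A+o(1)$. Next, \eqref{eqInsert} with $g=1$ reads
\[
\mu(A\subseteq\bS)=\lam^{|A|}(1-\zeta)^{X(A)}\,\E_\mu\big[\1_{\{A\cap\bS=\emptyset\}}(1-\zeta)^{X(\bS\cup A)-X(\bS)-X(A)}\big].
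\]
The last exponent is non-negative when $A\cap\bS=\emptyset$, so by Lemma~\ref{lemAdd} the expectation is $R(\zeta\1_A)+o(1)$. Since $\lam\sim cq$, part (i) follows.

(ii) Summing (i) over vertices and over edges, and using $q^k=q/\Delta$, gives
\begin{equation}\label{eqMeans}
\E_\mu|\bS|=q\sum_vx^*_v+o(M),\qquad \E_\mu\bX=(1-\zeta)\big(qP(\zeta)+o(M)\big).
\end{equation}
By (i), the indicators of two distinct vertices have covariance $o(q^2)$, so $|\bS|$ has variance at most $o(M^2)+O(M)$. If $e,e'$ are disjoint edges then $X(e\cup e')\ge2$, so by (i) the covariance of their indicators is at most $o(q^{2k})$. For intersecting pairs we use~\eqref{eqCrude} and~\eqref{eqDegrees}. The variance of $\bX$ is thus at most
\[
o(q^{2k}|E|^2)+|E|\sum_{\ell=1}^k\binom k\ell\Delta_\ell\lam^{2k-\ell}=o(M^2)+O(M).
\]
Since $M\to\infty$, Chebyshev's inequality gives (ii).

(iii) The polynomial $Z$ is positive on $[0,1]$ and $Z(0)=1$. By~\eqref{eqMeans}, uniformly for $0\le s<\zeta_0$,
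\[
\frac{d}{ds}\log Z(s)=-\frac{\E_{\mu_s}\bX}{1-s}=-qP(s)+o(M).
\]
Integrate over $[0,\zeta]$, and apply Lemma~\ref{lemBethe} and $pN=cqN+o(M)$.
\end{proof}

\section{From the partition function to lower tails}\label{secTails}

It remains to undo the tilt in~\eqref{eqGibbs}. We do this first for $\P_p$ and then for $\P_m$.

\subsection{Binomial random sets}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Part (i) is contained in Lemma~\ref{lemFixed}. For (iii), the left side of~\eqref{eqZeta} is continuous in $\zeta$. It equals $c^k|E|$ at $\zeta=0$ and is at most $\eta c^k|E|$ at $\zeta=1-\eta$, so it takes the value $\eta c^k|E|$ on $(0,1-\eta]$.

For (ii), let $T=\eta\,\E_p\bX=\eta p^k|E|$. By~\eqref{eqZeta} we have $T=(1-\zeta)qP(\zeta)+o(M)$. We claim that
\begin{equation}\label{eqTail}
\log\P_p(\bX\le T)=\log Z(\zeta)-T\log(1-\zeta)+o(M).
\end{equation}
If $\eta=0$, then~\eqref{eqZeta} forces $\zeta=1$, and the claim holds because $Z(1)=\P_p(\bX=0)$.

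Let $\eta>0$. Then $T=\Theta(M)$. Also $1-\zeta\ge\eta-o(1)$, by~\eqref{eqZeta} and $x_e^*\le c^k$, so $\log(1-\zeta)$ is bounded. The upper bound in~\eqref{eqTail} follows from $Z(\zeta)\ge(1-\zeta)^T\,\P_p(\bX\le T)$. For the lower bound, Theorem~\ref{thmGibbs}(ii) provides $\delta=o(1)$ with $\mu(|\bX-T|\le\delta T)\ge1/2$. By~\eqref{eqGibbs},
\begin{equation}\label{eqNear}
\P_p\big(\bX\le(1+\delta)T\big)\ge\tfrac12Z(\zeta)(1-\zeta)^{-(1-\delta)T}.
\end{equation}

To remove the factor $1+\delta$, fix $\eps\in(0,1)$ and delete each vertex of a $p$-random set independently with probability $\eps$. The result is a $p'$-random set, where $p'=(1-\eps)p$. If the original set spans at most $(1+\delta)T$ edges, then for large $n$ the expected number of surviving edges is at most $(1-\eps)^k(1+\delta)T\le(1-\eps)T$. Markov's inequality gives
\[
\P_{p'}(\bX\le T)\ge\eps\,\P_p\big(\bX\le(1+\delta)T\big).
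\]
Moreover, for large $n$ every $S\subseteq V$ satisfies
\[
\frac{\P_p(\bS=S)}{\P_{p'}(\bS=S)}\ge\Big(\frac{1-p}{1-p'}\Big)^N\ge\ee^{-2\eps pN}.
\]
Together with~\eqref{eqNear}, these bounds show that
\[
\log\P_p(\bX\le T)\ge\log Z(\zeta)-T\log(1-\zeta)-2\eps cM-o(M).
\]
Since $\eps$ is arbitrary, \eqref{eqTail} follows.

By~\eqref{eqTail} and Theorem~\ref{thmGibbs}(iii), the two sides of~\eqref{eqRate} differ by $o(M)$. The right side is $O(M)$, so we need only show that it is at most $-\Omega(M)$. The inequality $x(1-\log(x/c))\le c$ gives $\cB_\zeta(\bx^*)\le cN-\zeta P(\zeta)$. Hence the right side is at most
\[
-qP(\zeta)\big(\zeta+(1-\zeta)\log(1-\zeta)\big)+o(M)\le-\tfrac12\zeta^2qP(\zeta)+o(M).
\]
Every coordinate of $\bx^*$ is at least $c\exp(-\zeta c^{k-1})$. This gives $qP(\zeta)=\Omega(M)$. With~\eqref{eqZeta} it also gives $(1-\zeta)\exp(-k\zeta c^{k-1})\le\eta+o(1)$, so $\zeta=\Omega(1)$ because $\eta<1$.
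\end{proof}

When $G$ is approximately regular, $|E|\sim N\Delta/k$. With $x=x^*(c,\zeta)$, Lemma~\ref{lemFixed} and the identity $\log(c/x)=\zeta x^{k-1}$ then give
\begin{equation}\label{eqBetheReg}
\frac{\cB_\zeta(\bx^*)}N=x+\Big(1-\frac1k\Big)\zeta x^k+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
As $\zeta$ runs over $[0,1]$, the left side of~\eqref{eqZetaReg} decreases strictly and continuously from $c^k$ to $0$. So there is a unique solution $\zeta$, and it is positive. Put $w=(k-1)\zeta x^{k-1}$. By~\eqref{eqScalar} and~\eqref{eqZetaReg},
\[
(k-1)\zeta c^{k-1}=w\ee^w\qquad\text{and}\qquad\eta=(1-\zeta)\ee^{-kw/(k-1)}.
\]
If $w\ge1$, the second identity gives $0<\zeta\le1-\eta/\eta_k^*$. The first then gives $(k-1)(1-\eta/\eta_k^*)c^{k-1}\ge\ee$, contrary to $c<\overline c_k(\eta)$. Thus $w<1$, and~\eqref{eqKappa} holds with $\zeta_0=\zeta$.

Lemma~\ref{lemFixed} and~\eqref{eqZetaReg} imply~\eqref{eqZeta}, so Theorem~\ref{thmGeneral}(ii) applies. Substituting~\eqref{eqBetheReg} and $\E_p\bX\sim c^kM/k$ into~\eqref{eqRate} gives the stated limit.
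\end{proof}

\subsection{Random sets of fixed size}

\begin{proof}[Proof of Theorem~\ref{thmFixed}]
Write $I(b,\eta)=b^k(1-\eta+\eta\log\eta)/k$. Since $m\to\infty$, the threshold $T=\eta\,\E_m\bX$ equals $(1+o(1))\eta b^kM/k$. Choose
\[
\zeta=1-\eta,\qquad c=b\exp(\zeta b^{k-1}),\qquad p=cq ,
\]
so that $x^*(c,\zeta)=b$. By assumption $w=(k-1)\zeta b^{k-1}$ is less than $1$. Hence $(k-1)\zeta c^{k-1}=w\ee^w<\ee$, and Theorem~\ref{thmGibbs} applies with $\zeta_0=\zeta$.

Let $m'\sim bM$ be any sequence of integers. Theorem~\ref{thmGibbs}(iii) with~\eqref{eqBetheReg}, and Stirling's formula, give respectively
\begin{align*}
M^{-1}\log Z(\zeta)&\to b+(1-1/k)\zeta b^k-c,\\
M^{-1}\log\P_p(|\bS|=m')&\to b+b\log(c/b)-c=b+\zeta b^k-c .
\end{align*}
By~\eqref{eqGibbs}, uniformly over sets $S$ of size $m'$ with $\mu(S)>0$,
\begin{equation}\label{eqFixedTilt}
\P_{m'}(\bS=S)=\frac{\P_p(\bS=S)}{\P_p(|\bS|=m')}=\mu(S)\,\eta^{-X(S)}\exp\Big(-\frac{(1-\eta)b^k}kM+o(M)\Big).
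\end{equation}
When $\eta=0$ these are the sets with $X(S)=0$, and the factor $\eta^{-X(S)}$ is $1$. Taking $m'=m$ and summing over the sets with $X(S)\le T$ gives the upper bound
\[
\log\P_m(\bX\le T)\le-I(b,\eta)M+o(M).
\]

For the lower bound, Theorem~\ref{thmGibbs}(ii) and Lemma~\ref{lemFixed} show that with $\mu$-probability at least $1/2$,
\[
|\bS|=(1+o(1))bM\qquad\text{and}\qquad\bX=(1+o(1))\eta b^kM/k.
\]
(For $\eta=0$ we have $\bX=0$ with probability one.) For large $n$ at most $M$ sizes occur among these sets, so those of some one size $m'$ have total $\mu$-measure at least $1/(2M)=\ee^{-o(M)}$. Summing~\eqref{eqFixedTilt} over them, we find $m'\sim bM$ and $T'=(1+o(1))\eta b^kM/k$ such that
\begin{equation}\label{eqSome}
\log\P_{m'}(\bX\le T')\ge-I(b,\eta)M-o(M).
\end{equation}

This conclusion holds for every pair $(b,\eta)$ allowed in the theorem. Apply it to $b'=(1+\eps)b$ and $\eta'=(1+\eps)^{-k-1}\eta$, which is such a pair when $\eps>0$ is small. The resulting $m'$ and $T'$ satisfy $m'\ge m$ and $T'\le T$ for large $n$. A uniform $m$-set can be sampled inside a uniform $m'$-set, so
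\[
\log\P_m(\bX\le T)\ge\log\P_{m'}(\bX\le T')\ge-I(b',\eta')M-o(M).
\]
Since $I$ is continuous, letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
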